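# A short proof of regularity for tug-of-war with varying probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo, Heino and Parviainen proved that values of tug-of-war with orthogonal noise and space-dependent probabilities are asymptotically Hölder continuous. We give a short, self-contained proof that never compares the probabilities at two different points. It gives every Hölder exponent below 1. One more paragraph gives the asymptotic Lipschitz estimate, with no continuity assumption on the probabilities.

## 1. Introduction

Let $n\ge2$, $\varepsilon>0$ and $0<a\le1$. Let $S$ be the unit sphere of $\mathbb R^n$. For $\nu\in S$, let $\sigma_\nu$ be the uniform probability measure on the disc $\{h:\ h\cdot\nu=0,\ |h|<1\}$.

Given an open set $U$, a function $\alpha:U\to[a,1]$ and a bounded Borel function $u:U\to\mathbb R$, put
$$
W_u(x,\nu)=\alpha(x)\,u(x+\varepsilon\nu)+(1-\alpha(x))\int u(x+\varepsilon h)\,d\sigma_\nu(h).
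$$
We call $u$ a *solution in $U$* if
$$
u(x)=\tfrac12\sup_{\nu\in S}W_u(x,\nu)+\tfrac12\inf_{\nu\in S}W_u(x,\nu)
\qquad\text{whenever }\overline B_\varepsilon(x)\subset U. \tag{1}
$$
If $u$ is a solution, so is $c_1u+c_2$ for all real $c_1,c_2$. For $\alpha=(p-1)/(p+n)$, equation (1) is the dynamic programming principle of the game associated in [AHP] with the normalized $p(x)$-Laplacian.

**Theorem.** *Let $0<\gamma\le1$, and let $u$ be a solution in a ball $B_{2R}$. Then for all $x,z$ in the concentric ball $B_R$,*
$$
|u(x)-u(z)|\le C\left(\frac{|x-z|+\varepsilon}{R}\right)^{\gamma}\operatorname*{osc}_{B_{2R}}u, \tag{2}
$$
*where $C$ depends only on $a$ and $\gamma$. No regularity of $\alpha$ is assumed.*

### Previous results

The main theorem of Arroyo, Heino and Parviainen [AHP, Theorem 4.1] assumes $1<p_{\min}\le p\le p_{\max}<\infty$. It states that
$$
|u(x)-u(z)|\le C\,\frac{|x-z|^\gamma+\varepsilon^\gamma}{R^\gamma}
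\qquad\text{for }0<\gamma<\frac{\alpha_{\min}}{\alpha_{\max}},
$$
where $C$ depends on $p_{\min},p_{\max},n,R,\gamma$ and the size of $u$ on $B_{2R}$. Their equation holds at all points at distance at least $\varepsilon$ from the boundary of a domain containing $B_{2R}$, so their $u$ is a solution in $B_{2R}$. Their theorem therefore follows from the case $\gamma<1$ of (2), with $a=(p_{\min}-1)/(p_{\min}+n)$.

The strongest earlier result I know for (1) is due to Arroyo, Luiro, Parviainen and Ruosteenoja [ALPR, Theorem 1.1]. They obtain $\gamma=1$ when $\alpha$ is Hölder continuous, with a constant that depends on its Hölder exponent and seminorm.

Both proofs use the method of Luiro and Parviainen [LP], which constructs a strict supersolution for a coupled game in $\mathbb R^{2n}$. Later treatments concern other games.

- Anttila, Manfredi and Parviainen [AMP] give a streamlined account of the method for constant $p\ge2$ and full-dimensional noise.
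- Peres and Wang [PW] treat constant $p>1$ in the limit $\varepsilon\to0$, using a threshold-angle strategy.
- The Krylov–Safonov theory of [ABP] requires full-dimensional noise and is not expected to apply to orthogonal noise; see the introduction of [AP].

### What is new

Three parts of the proofs in [AHP] and [ALPR] are no longer needed.

1. **The coupled game.** At a near-maximum of the doubled function, the noise is harmless at one of the two points, in all directions at once. We use (1) at that point only. The terms containing $\alpha(x)-\alpha(z)$ never appear. Those terms cause the restriction on $\gamma$ in [AHP] and the continuity assumption in [ALPR].
2. **The threshold angle and its case analysis.** We always pull against the gradient of the test function. One quadratic inequality handles every move of the opponent, with no third-order remainder to estimate.
3. **The annular step function.** Distances of order $\varepsilon$ are handled by a one-step Harnack inequality.

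To my knowledge, the Lipschitz estimate for arbitrary $\alpha:U\to[a,1]$ is also new.

Several ingredients are borrowed. Doubling the variables with a concave modulus, and passing from a Hölder to a Lipschitz bound, belong to the Ishii–Lions method [IL]. Rotating one noise disc onto another is taken from [LP, AHP]. Gradient strategies appear in [PS], and the one-step Harnack inequality is a familiar feature of these games (cf. [LPS]). No result from these papers is used below.

## 2. Proof of the theorem

### Setup

Fix the even integer $N=2\lceil 8/a\rceil\ge16/a$. If $|x-z|\ge R$ or $\varepsilon>R/(2N)$, then (2) holds with $C=2N$. Otherwise, translate and dilate $B_R(z)$ onto $B_2=B_2(0)$, and divide $u$ by its oscillation, which we may assume is nonzero. Since $-u$ is also a solution, it suffices to prove the following.

> If $u$ is a solution in $B_2$ with $\operatorname{osc}u\le1$ and $N\varepsilon\le1$, then
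> $$u(y)-u(0)\le C(a,\gamma)\,(|y|+\varepsilon)^\gamma\qquad\text{for all }y\in B_2. \tag{3}$$

Let $\omega\in C([0,4])\cap C^2((0,4])$ satisfy
$$
\omega(0)=0,\qquad \omega'\ge8,\qquad \omega''\text{ is negative and nondecreasing}. \tag{4}
$$
For $\gamma<1$ it will be a multiple of $t^\gamma$. Define
$$
\Psi(x,z)=u(x)-u(z)-\omega(|x-z|)-|x|^2-|z|^2,\qquad M=\sup_{B_2\times B_2}\Psi .
$$
Our goal is to show, for a suitable $\omega$, that
$$
M\le K\omega(\varepsilon),\qquad\text{where }K=3N(2/a)^N. \tag{5}
$$
We may assume $M>0$. Fix $x,z\in B_2$ with $\Psi(x,z)>0$ and $\Psi(x,z)\ge M-\varepsilon^2$, and put $r=|x-z|$. Then
$$
|x|^2+|z|^2<u(x)-u(z)\le1. \tag{6}
$$
In particular, $x,z\in B_1$ and $r<2$.

### Close points

**Lemma 1.** *If $r\le N\varepsilon$, then (5) holds.*

*Proof.* Let $y\in\overline B_{N\varepsilon}(x)\subset B_2$. The inequality $\Psi(y,z)\le\Psi(x,z)+\varepsilon^2$ gives
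$$
u(y)-u(x)\le\omega(2N\varepsilon)+3N\varepsilon+\varepsilon^2\le 3N\omega(\varepsilon)=:\delta,
$$
where we used concavity and $\omega(\varepsilon)\ge8\varepsilon$. So the solution $v=u(x)+\delta-u$ is nonnegative on $\overline B_{N\varepsilon}(x)$, and $v(x)=\delta$. Dropping nonnegative terms in (1) gives
$$
v(y)\ge\frac a2\,v(y+\varepsilon\nu)\qquad\text{for }|y-x|\le(N-1)\varepsilon,\ \nu\in S.
$$
Since $n\ge2$, every vector of length at most $2\varepsilon$ is a sum of two vectors of length $\varepsilon$. As $N$ is even, $z$ can be reached from $x$ in $N$ steps of length exactly $\varepsilon$. Hence
$$
M\le u(x)-u(z)+\varepsilon^2\le v(z)\le(2/a)^Nv(x)=K\omega(\varepsilon).\qquad\blacksquare
$$

### Distant points

**Lemma 2.** *If $r>N\varepsilon$, then*
$$
a\,r\,|\omega''(r)|\le100\,\big(r+u(x)-u(z)\big). \tag{7}
$$

*Proof.* Put $e=(x-z)/r$, $m=\omega'(r)\ge8$ and $\kappa=|\omega''(r)|$. Write $w^\perp$ for the component of $w$ orthogonal to $e$.

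**Step 1: the increments of $u$.** Let $|h|,|k|\le1$ and $s=|re+\varepsilon(h-k)|$. By (4),
$$
\omega(s)-\omega(r)\le m(s-r)-\frac\kappa2(r-s)_+^2 .
$$
Applying $\sqrt{A^2+B^2}\le A+B^2/(2A)$ with $A=r+\varepsilon e\cdot(h-k)\ge r/2$ gives
$$
s-r\le\varepsilon\, e\cdot(h-k)+\frac{\varepsilon^2}{r}|(h-k)^\perp|^2 .
$$
Inserting both into $\Psi(x+\varepsilon h,z+\varepsilon k)\le\Psi(x,z)+\varepsilon^2$, we obtain
$$
\begin{aligned}
&[u(x+\varepsilon h)-u(x)]-[u(z+\varepsilon k)-u(z)]\\
&\quad\le\varepsilon(me+2x)\cdot h-\varepsilon(me-2z)\cdot k
+\varepsilon^2\Big(\frac mr|(h-k)^\perp|^2+3\Big)-\frac\kappa2(r-s)_+^2 .
\end{aligned}\tag{8}
$$

**Step 2: the noise is harmless at one of the two points.** For $\nu\in S$ and $y\in\{x,z\}$, set
$$
J(y,\nu)=\int[u(y+\varepsilon h)-u(y)]\,d\sigma_\nu(h),
\qquad
E(\nu)=\varepsilon^2\Big(\frac{2m}{r}|\nu-e|^2+3\Big).
$$
Note that $J(y,-\nu)=J(y,\nu)$.

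Given $\nu,\mu\in S$, let $P$ rotate $\nu$ to $\mu$ in a two-dimensional subspace containing both, and fix its orthogonal complement. Then $P$ carries $\sigma_\nu$ to $\sigma_\mu$, and $|h-Ph|\le|\nu-\mu|$ for $|h|\le1$. Take $k=Ph$ in (8), drop the last term, and integrate against $\sigma_\nu$. The linear terms have mean zero, so
$$
J(x,\nu)-J(z,\mu)\le\varepsilon^2\Big(\frac mr|\nu-\mu|^2+3\Big)\le E(\nu)+E(\mu).
$$
This holds for all $\nu$ and $\mu$. Therefore either $J(x,\cdot)\le E$ on all of $S$, or $-J(z,\cdot)\le E$ on all of $S$.

Replacing $(u,x,z)$ by $(-u,z,x)$ preserves the setup and the claim (7), and replaces $e$ by $-e$. Since $J$ is even in the direction, this turns the second alternative into the first. We may therefore assume
$$
J(x,\nu)\le E(\nu)\qquad\text{for all }\nu\in S. \tag{9}
$$

**Step 3: the equation at $x$.** Write $\alpha=\alpha(x)$, $g=me+2x$ and $\xi=g/|g|$. We have $|g|\ge m/2$ and $|m\xi-g|=\big|m-|g|\big|\le2|x|$. Hence
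$$
|\xi-e|\le\frac{4|x|}{m}\le\frac12 . \tag{10}
$$

*The supremum.* Take $(h,k)=(\nu,0)$ in (8). Since $|\nu^\perp|\le|\nu-e|$, we get $u(x+\varepsilon\nu)-u(x)\le\varepsilon g\cdot\nu+E(\nu)$. Combine this with (9), and then use $\xi\cdot\nu=1-\frac12|\nu-\xi|^2$ and $|\nu-e|^2\le2|\nu-\xi|^2+2|\xi-e|^2$:
$$
\begin{aligned}
W_u(x,\nu)-u(x)&\le\alpha\varepsilon\,g\cdot\nu+E(\nu)\\
&\le\alpha\varepsilon|g|+2E(\xi)-\Big(\frac{\alpha\varepsilon|g|}{2}-\frac{4m\varepsilon^2}{r}\Big)|\nu-\xi|^2 .
\end{aligned}
$$
The bracket is nonnegative, because $\alpha|g|\ge am/2$ and $r>16\varepsilon/a$. Thus
$$
\sup_{\nu\in S} W_u(x,\nu)-u(x)\le\alpha\varepsilon|g|+2E(\xi). \tag{11}
$$

*The infimum.* Take $(h,k)=(-\xi,0)$ in (8). By (10),
$$
s=|re-\varepsilon\xi|\le r-\varepsilon+\varepsilon|\xi-e|\le r-\varepsilon/2 .
$$
So $u(x-\varepsilon\xi)-u(x)\le-\varepsilon|g|+E(\xi)-\kappa\varepsilon^2/8$. Also $J(x,-\xi)=J(x,\xi)\le E(\xi)$. Thus
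$$
\inf_{\nu\in S} W_u(x,\nu)-u(x)\le-\alpha\varepsilon|g|+E(\xi)-\frac{a\kappa\varepsilon^2}{8}. \tag{12}
$$

By (1), the left sides of (11) and (12) add up to zero. Using (10) and $m\ge8$, we conclude that
$$
a\kappa\le\frac{24E(\xi)}{\varepsilon^2}\le24\Big(\frac{32|x|^2}{mr}+3\Big)\le\frac{96|x|^2}{r}+72 .
$$
Together with (6), this gives (7). $\blacksquare$

### Conclusion for $\gamma<1$

Take
$$
\omega(t)=\frac{600}{a\gamma(1-\gamma)}\,t^\gamma ,
$$
which satisfies (4). Since $r<2$, the left side of (7) is $600r^{\gamma-1}>300$, while the right side is less than $300$. Lemma 2 therefore forces $r\le N\varepsilon$, and Lemma 1 gives (5). For $y\in B_2$, the inequality $\Psi(y,0)\le M$ now yields
$$
u(y)-u(0)\le\omega(|y|)+|y|^2+K\omega(\varepsilon)\le2\omega(|y|)+K\omega(\varepsilon). \tag{13}
$$
This is (3). The theorem is proved for $\gamma<1$, and with it [AHP, Theorem 4.1].

### Conclusion for $\gamma=1$

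Let $C_0=C(a,\frac12)$ be the constant just obtained in (2). Take
$$
\omega(t)=\frac{300(1+C_0)}{a}\,\big(4t-t^{3/2}\big),
$$
which also satisfies (4). Suppose $r>N\varepsilon$. Since $x,z\in B_1$, the case $\gamma=\frac12$ gives $u(x)-u(z)\le2C_0\sqrt r$. Also $r\le2\sqrt r$. The right side of (7) is then at most $200(1+C_0)\sqrt r$, while the left side equals $225(1+C_0)\sqrt r$. This contradicts Lemma 2.

Hence $r\le N\varepsilon$, and Lemma 1 again gives (5) and (13). Since $\omega(t)\le C(a)\,t$, this is (3) with $\gamma=1$. $\blacksquare$
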